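\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\I}{\mathcal{I}}

\title{A Rado Theorem for Monomial Progressions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a necessary and sufficient condition for a triangular union of arithmetic progressions with monomial first terms and monomial steps to be Ramsey in $\N$. Such a pattern is Ramsey exactly when no coloring by $p$-adic valuations and last nonzero digits avoids it, and this can be decided by linear algebra. The class contains the patterns of Deuber's theorem, of the polynomial van der Waerden theorem, and of Moreira's theorem. As an application we answer a question of Bowen: the pattern $\{x+iy,\,xy^i: 0\le i\le k\}$ is not Ramsey for any $k\ge2$, and two colors avoid it when $k\ge4$. We also prove a converse to Bowen's composition theorem for monomial families.
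\end{abstract}

\section{Introduction}

We study the problem of deciding which polynomial patterns have the following property.

\begin{definition}
A finite set of polynomials with rational coefficients is \textbf{Ramsey} if, for every finite coloring of $\N$, its variables can be given values in $\N$ so that all of the polynomials take values in one color class.
\end{definition}

For linear patterns the problem is solved by the theorems of Rado \cite{Rado} and Deuber \cite{Deuber}. Much is now known about particular patterns that mix addition and multiplication. Moreira \cite{Moreira} proved that $\{x,x+y,xy\}$ is Ramsey. Bowen \cite{Bowen} showed that $y$ may be replaced here by a whole linear or geometric Rado family, and Zhang and Zhuge \cite{ZZ} recently found infinite sets $A,B$ with $(A+B)\cup AB$ monochromatic. Hindman's conjecture on finite sums and products was proved over $\Q$ by Alweiss \cite{AlweissQ}, and a proof over $\N$ has been announced in \cite{OpenAI}. In the opposite direction, necessary conditions for polynomial equations appear in \cite{BLM,DL}.

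These results leave some simple patterns undecided. For instance, Bowen proved that $\{x+iy,\,xy,\,zxy^i:0\le i\le k\}$ is Ramsey and asked whether $z$ can be removed \cite[Section 1]{Bowen}, that is, whether
\begin{equation}\label{eq:bowen}
\{x+iy,\ xy^i:0\le i\le k\}
\end{equation}
is Ramsey. We give an exact criterion for a class that contains both of these patterns.

Our variables are of two kinds: \textbf{linear variables} $x_1,\dots,x_l$ and \textbf{parameters} $y_1,\dots,y_n$. A \textbf{monomial} is a product of nonnegative powers of the variables times a positive rational coefficient.

\begin{definition}
A \textbf{triangular system} $\U$ is a finite nonempty list of pairs $(u,S)$ with the following properties. The \textbf{base} $u$ is a linear variable $x_k$ times a monomial in the parameters. The set $S$ of \textbf{steps} of $u$ is a finite, possibly empty, set of monomials in $y_1,\dots,y_n,x_{k+1},\dots,x_l$. We put
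\begin{align*}
\U^-&=\bigcup_{(u,S)\in\U}\bigl(\{u\}\cup\{u+s,\ u+2s:s\in S\}\bigr),\\
\U[h]&=\bigcup_{(u,S)\in\U}\Bigl\{u+\sum_{s\in S}i_s s: i_s\in\Z,\ |i_s|\le h\Bigr\}.
\end{align*}
\end{definition}

The \textbf{leading entry} of a nonzero vector is its first nonzero coordinate. We order $\Q^m$ lexicographically, so a vector is positive when its leading entry is. A map $\omega$ from the variables to $\Q^m$ extends to monomials by ignoring coefficients and setting $\omega(ab)=\omega(a)+\omega(b)$.

\begin{definition}
A \textbf{normalization} of $\U$ is an assignment $\rho$ of positive rationals to the variables such that $u(\rho)=1$ for every base $u$. A \textbf{weighting} of $\U$ is a map $\omega$ from the variables to some $\Q^m$ such that
\begin{enumerate}
\item[(W1)] $\omega(v)>0$ for every variable $v$;
\item[(W2)] $\omega(u)$ has leading entry $1$ for every base $u$;
\item[(W3)] $\omega(s)>\omega(u)$ whenever $s$ is a step of $u$.
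\end{enumerate}
\end{definition}

A finite coloring of $\N$ is \textbf{local} if, for some prime $p$, the color of a number depends only on its $p$-adic valuation and its last nonzero digit in base $p$. Let $\PP$ be the semiring of nonzero polynomials in one indeterminate $\xi$ with nonnegative integer coefficients and no constant term. Being Ramsey over $\PP$ is defined just as over $\N$.

\begin{theorem}\label{thm:main}
For a triangular system $\U$ the following are equivalent.
\begin{enumerate}
\item $\U[h]$ is Ramsey for every $h$, and the variables can be taken as large as desired.
\item $\U[h]$ is Ramsey over $\PP$ for every $h$.
\item Every local coloring of $\N$ contains a monochromatic copy of $\U^-$.
\item $\U$ has a normalization and a weighting.
\end{enumerate}
There is an algorithm that decides whether these conditions hold.
\end{theorem}

In particular, every pattern between $\U^-$ and some $\U[h]$ is Ramsey if and only if (4) holds. With no parameters, the implication from (4) to (1) gives Deuber's theorem and its polynomial form over $\N$, due to Bergelson, Johnson and Moreira \cite{BJM}. With the bases $x$ and $xy$ it gives Moreira's pattern. We now describe some new consequences, starting with the complete answer in two variables.

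\begin{corollary}\label{cor:two}
Let $J$ be a finite set of nonnegative integers, let $E\subseteq J\times\N$ be finite and nonempty, and let $h\ge2$. The pattern
\[
\{xy^a:a\in J\}\cup\{xy^a+iy^b:(a,b)\in E,\ 0\le i\le h\}
\]
is Ramsey if and only if $J$ has at most one nonzero element and $b>a$ for all $(a,b)\in E$.
\end{corollary}

So Bowen's question has a negative answer: \eqref{eq:bowen} is Ramsey only for $k\le1$. Proposition \ref{prop:counter} gives explicit colorings. For $k\ge4$ two colors suffice, whereas every $2$-coloring contains $\{x,y,xy,x+iy:i\le k\}$ by \cite{ABS}. The reason for the failure is that $\{y,y^2\}$ is not Ramsey once $y=1$ is excluded, as the next result shows.

\begin{corollary}\label{cor:converse}
Let $\mathcal M$ be a finite nonempty set of nonconstant monomials in $y_1,\dots,y_n$ with coefficient $1$, and let $h\ge2$. Then
\[
\{x,\ xb,\ x+ib: b\in\mathcal M,\ 0\le i\le h\}
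\]
is Ramsey if and only if $\mathcal M$ is Ramsey with all variables greater than $1$.
\end{corollary}

The ``if'' direction is essentially the geometric case of Bowen's composition theorem. The ``only if'' direction says that, among monomial families, his hypothesis cannot be weakened.

The theorem also lets us place a progression at every term of a composite pattern. The weighting $\omega(z)=(1,0,0)$, $\omega(y)=(0,1,0)$, $\omega(x)=(0,0,1)$ gives the following strengthening of the result of Bowen quoted above.

\begin{corollary}
The pattern $\{x+iy,\ xy+iy^2,\ zxy^j+iz^2: 0\le i,j\le k\}$ is Ramsey for every $k$.
\end{corollary}

Theorem \ref{thm:main} falls short of a characterization of all sum-product patterns. It does not contain Hindman's pattern $\{x,y,x+y,xy\}$, which is not triangular, and it does not decide $\{x,x+y,xy,xy^2\}$, whose arithmetic progression has only two terms. Section \ref{sec:open} discusses these limits.

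The positive half of the proof uses the method of successive shifts and rescalings that Alweiss introduced over $\Q$ \cite{AlweissQ}. He remarks there that it also gives $\{dx,dx+d^2\}$ over $\N$. We isolate a family of such substitutions that preserves integrality, and use it to find a structure inside any coloring on which the color depends only on a formal valuation (Proposition \ref{prop:canonical}). This reduces the problem to a linear one for the exponents. The negative half uses Rado's last-digit coloring and colorings of valuations, in the spirit of \cite{BLM,DL}, to show that this linear problem must be solvable.

\section{Notation and technical background}

We write $[N]=\{1,\dots,N\}$ and $\N_0=\N\cup\{0\}$. The proof of Theorem \ref{thm:main} quotes only the polynomial van der Waerden theorem and Deuber's theorem. Subsection \ref{subs:linear} is not needed for Section \ref{sec:concrete}.

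\subsection{Valuations and last digits}

For a prime $p$ and $a\in\N$, let $v_p(a)$ be the $p$-adic valuation, and let $\delta_p(a)$ be the residue of $a/p^{v_p(a)}$ modulo $p$.

\begin{lemma}\label{lem:digit}
Let $p$ be an odd prime, and let $u,s\in\N$ satisfy $v_p(s)\le v_p(u)$. Then two of the numbers $u,u+s,u+2s$ have valuation $v_p(s)$ and different values of $\delta_p$.
\end{lemma}

\begin{proof}
After division by $p^{v_p(s)}$ the three numbers are distinct modulo $p$, so at least two of them are nonzero modulo $p$.
\end{proof}

\subsection{The polynomial van der Waerden theorem}

\begin{theorem}[Bergelson and Leibman \cite{BL}]\label{thm:pvdw}
Let $V$ be a vector space over $\Q$ and let $r\in\N$. Let $\Phi$ be a finite set of maps $\N\to V$ of the form $\lambda\mapsto\sum_{j=1}^{D}\lambda^jv_j$ with $v_j\in V$. There is a finite set $W\subseteq V\times\N$ such that, for every $r$-coloring of $V$, some $(R,\lambda)\in W$ makes $\{R\}\cup\{R+\varphi(\lambda):\varphi\in\Phi\}$ monochromatic.
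\end{theorem}

This is the usual theorem for $\Z^e$, applied to the free abelian group generated by the vectors $v_j$. The set $W$ is finite by compactness.

\subsection{Linear patterns with inequalities}\label{subs:linear}

The two lemmas below are a form of Rado's theorem with inequality constraints. Results of this kind are due to Hindman and Leader \cite{HL}. We prove the exact statements that we need.

Deuber's theorem \cite{Deuber} says that for all $m,q,c,r\in\N$ there is an $N_0$ with the following property. For every $r$-coloring of $[N_0]$ there are $g_1,\dots,g_m\in\N$ such that all the numbers
\begin{equation}\label{eq:deuber}
cg_i+\sum_{j>i}\lambda_jg_j\qquad(i\in[m],\ \lambda_j\in\Z,\ |\lambda_j|\le q)
\end{equation}
lie in $[N_0]$ and have one color.

\begin{lemma}\label{lem:deuber}
Let $\mathcal A\subseteq\mathcal B$ be finite sets of positive vectors in $\Q^m$, and suppose that every vector in $\mathcal A$ has leading entry $1$. For each $r$ there is an $N$ such that every $r$-coloring of $[N]$ admits $\gamma\in\Q^m$ with $\langle w,\gamma\rangle\in[N]$ for all $w\in\mathcal B$ and with $\{\langle w,\gamma\rangle:w\in\mathcal A\}$ monochromatic.
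\end{lemma}

\begin{proof}
Choose $c,B\in\N$ so that the entries of all the vectors $cw$, $w\in\mathcal B$, are integers of absolute value at most $B$. Take $N_0$ from Deuber's theorem with $q=cB$, and put $N=mBN_0$. Given a coloring, take $g=(g_1,\dots,g_m)$ as in \eqref{eq:deuber} and let $\gamma=cg$.

If $w\in\mathcal A$, then $\langle w,\gamma\rangle=\langle cw,g\rangle$ is one of the numbers \eqref{eq:deuber}. If $w\in\mathcal B$, then $\langle cw,g\rangle$ is an integer, and it is at most $N$ because every $g_j\le N_0$. It is positive because, if $w$ has its leading entry in position $i$, then
\[
c\langle cw,g\rangle\ \ge\ cg_i+\sum_{j>i}c(cw_j)g_j\ \ge\ 1.\qedhere
\]
\end{proof}

For the converse we use the following colorings $\kappa_K$ of $\N_0$, one for each $K\in\N$. Put $\theta=1+1/K$ and choose $Q$ with $\theta^{Q-1}\ge K$. Give $0$ its own color, and give $a\ge1$ the color $\lfloor\log_\theta a\rfloor\bmod Q$. If $1\le a\le a'$ have the same color, then
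\begin{equation}\label{eq:ratio}
a'/a<1+1/K\qquad\text{or}\qquad a'/a>K.
\end{equation}

\begin{lemma}\label{lem:flag}
Let $\mathcal A\subseteq\mathcal B$ be finite sets of linear forms on $\R^e$ with integer coefficients. Suppose that for each $K$ we are given $\beta_K\in\Z^e$ such that $\{f(\beta_K):f\in\mathcal A\}$ is a $\kappa_K$-monochromatic subset of $\N_0$. Then there are $0\le m\le e$, vectors $w_1,\dots,w_m\in\Q^e$ and an index $K$ such that, writing $\hat f=(f(w_1),\dots,f(w_m))$:
\begin{enumerate}
\item for $f\in\mathcal B$, the vector $\hat f$ is positive, zero or negative according as $f(\beta_K)$ is;
\item for $f\in\mathcal A$, the vector $\hat f$ is zero or has leading entry $1$.
\end{enumerate}
\end{lemma}

\begin{proof}
After passing to a subsequence we can write
\[
\beta_K=\sum_{j=1}^m\varepsilon_{j,K}\,w_j,
\]
where $w_1,\dots,w_m\in\R^e$ are orthonormal, $\varepsilon_{j,K}>0$, and $\varepsilon_{j+1,K}/\varepsilon_{j,K}\to0$. Indeed, if infinitely many $\beta_K$ vanish, take $m=0$. Otherwise pass to a subsequence on which $\beta_K/|\beta_K|$ tends to some $w_1$, and put $\varepsilon_{1,K}=\langle\beta_K,w_1\rangle$. The remainders $\beta_K-\varepsilon_{1,K}w_1$ lie in $w_1^\perp$ and are $o(\varepsilon_{1,K})$, so we may continue by induction on the dimension.

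If $\hat f=0$, then $f(\beta_K)=0$ along the subsequence. If $\hat f$ has its leading entry in position $j$, then $f(\beta_K)\sim\varepsilon_{j,K}f(w_j)$. This gives (1) for all large $K$ in the subsequence.

Suppose that $f,f'\in\mathcal A$ both have their leading entries in position $j$. These entries are positive, and $f(\beta_K)/f'(\beta_K)$ tends to $f(w_j)/f'(w_j)$. By \eqref{eq:ratio} this limit is $1$. Hence (2) holds after each $w_j$ is multiplied by a suitable positive number.

Finally, fix which vectors $\hat f$ vanish and where the others have their leading entries. Then (1) and (2) form a finite system of linear equations and strict linear inequalities in the $w_j$, with rational coefficients. It has a real solution, so it has a rational one.
\end{proof}

\section{Two concrete cases}\label{sec:concrete}

Each half of the proof can be seen in a small example. The first example is the answer to Bowen's question. The arithmetic progression forces $y$ to have larger valuation than $x$, and the geometric progression forces the opposite.

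\begin{proposition}\label{prop:counter}
There is a $6$-coloring of $\N$ with no monochromatic $\{x,x+y,x+2y,xy,xy^2\}$. There is a $2$-coloring of $\N$ with no monochromatic $\{x,x+y,x+2y,xy,xy^2,xy^3,xy^4\}$.
\end{proposition}

\begin{proof}
Let $\nu(w)=\max(v_3(w),1)$, and let $\varepsilon(w)\in\{1,-1\}$ be congruent to $\delta_3(w)$ modulo $3$. The function $\varepsilon$ is completely multiplicative. The colorings are
\[
\chi_6(w)=\bigl(\varepsilon(w),\ \lfloor\log_{3/2}\nu(w)\rfloor\bmod3\bigr),
\qquad
\chi_2(w)=\varepsilon(w)\,(-1)^{\lfloor\log_2\nu(w)\rfloor}.
\]
Put $a=v_3(x)$ and $b=v_3(y)$. If $b\le a$, then Lemma \ref{lem:digit} shows that $\{x,x+y,x+2y\}$ is monochromatic in neither coloring. So assume $b>a$. For $j\ge1$ put $n_j=\nu(xy^j)=a+jb$.

We have $3/2<n_2/n_1\le2<(3/2)^2$. Hence $\lfloor\log_{3/2}n_2\rfloor-\lfloor\log_{3/2}n_1\rfloor$ is $1$ or $2$, and $\chi_6(xy)\ne\chi_6(xy^2)$.

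For $j=1,2,3$ let $e_j=\lfloor\log_2n_{j+1}\rfloor-\lfloor\log_2n_j\rfloor$. Since $n_j<n_{j+1}\le2n_j$, each $e_j$ is $0$ or $1$. Since $2n_1<n_4\le4n_1$, their sum is $1$ or $2$. So both values occur among the $e_j$. One of the three ratios
\[
\chi_2(xy^{j+1})/\chi_2(xy^j)=\varepsilon(y)(-1)^{e_j}
\]
is therefore $-1$.
\end{proof}

The second example shows how to create one progression without destroying another.

\begin{proposition}\label{prop:warm}
For every $h$ and every finite coloring $\chi$ of $\N$ there are $z,d\in\N$ such that each of $\{z+id:0\le i\le h\}$ and $\{d(z+id):0\le i\le h\}$ is monochromatic.
\end{proposition}

\begin{proof}
Suppose that there are $r$ colors. Choose $N_0$ so that every $r$-coloring of $[N_0]$ has a monochromatic set $\{j+i\lambda:0\le i\le h\}$. By the polynomial van der Waerden theorem, choose $N_1$ so that every $r^{N_0}$-coloring of $[N_1]$ has a monochromatic set $\{j+i\lambda^2:0\le i\le N_0\}$.

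Let $D=N_1!$ and color $j\in[N_1]$ by the tuple $(\chi(qD^2j))_{q\in[N_0]}$. Take $j,\lambda$ for this coloring, and put $d_1=\lambda D$ and $z_1=Dj/\lambda$. Since $d_1(z_1+id_1)=D^2(j+i\lambda^2)$,
\begin{equation}\label{eq:robust}
\chi\bigl(qd_1(z_1+id_1)\bigr)=\chi(qd_1z_1)\qquad(q\in[N_0],\ 0\le i\le N_0).
\end{equation}

Next color $j\in[N_0]$ by $\chi(z_1+jd_1)$, and take a monochromatic set $\{j'+i\lambda':0\le i\le h\}$. Put $z=z_1+j'd_1$ and $d=\lambda'd_1$. The numbers $z+id=z_1+(j'+i\lambda')d_1$ have one color by this choice. The numbers $d(z+id)$ have one color by \eqref{eq:robust} with $q=\lambda'$.
\end{proof}

The two progressions in Proposition \ref{prop:warm} may have different colors. To match colors we will treat many powers $d^a$ at once, and then use Ramsey theory on the exponents $a$.

\section{The general case}

The implications from (1) and (2) to (3) in Theorem \ref{thm:main} are immediate. For (2), color a polynomial in $\PP$ by the color of its value at $1$. We first prove that (4) implies (1) and (2), and then that (3) implies (4).

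Throughout this section $\mathbb S$ denotes either $\N$ or $\PP$. Given $L\in\N$ and $k\in[L]$, let
\[
\I_k=t\,\Q[t,X_{k+1},\dots,X_L].
\]
For $p\in\I_k$ and $z=(z_1,\dots,z_L)$ we abbreviate $p(d,z_{k+1},\dots,z_L)$ to $p(d,z)$.

\begin{proposition}\label{prop:canonical}
Let $L,N,M\in\N$, and let $P_k\subseteq\I_k$ be finite sets containing $0$. For every finite coloring $\chi$ of $\mathbb S$ there are $d,z_1,\dots,z_L\in M\mathbb S$ such that, for all $a\in[N]$, $k\in[L]$ and $p\in P_k$,
\[
d^a\bigl(z_k+p(d,z)\bigr)\in\mathbb S
\qquad\text{and}\qquad
\chi\bigl(d^a(z_k+p(d,z))\bigr)=\chi(d^az_k).
\]
\end{proposition}

\begin{proof}
Let $A=\Q$ if $\mathbb S=\N$, and let $A=\Q[\xi]$ if $\mathbb S=\PP$. A \textbf{point} is a tuple $(d,z)\in A^{1+L}$. A \textbf{move} is a map $g$ on points of the form
\[
d\mapsto\lambda d,\qquad z_k\mapsto\mu_k\bigl(z_k+R_k(d,z)\bigr)\quad(k\in[L]),
\]
where $\lambda\in\N$, $\mu_k\in\Q_{>0}$ and $R_k\in\I_k$.

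If $p\in\I_k$ and $g$ is a move, then $p\circ g\in\I_k$: the substitution keeps the factor $t$, and it introduces no variable $X_j$ with $j\le k$. It follows that a composition of moves is a move. Explicitly, if $g'$ has data $\lambda',\mu'_k,R'_k$, then $g'\circ g$ has data $\lambda'\lambda$, $\mu'_k\mu_k$ and $R_k+(R'_k\circ g)/\mu_k$.

A \textbf{test} is a tuple $(q,a,k,p)$ with $q\in\Q_{>0}$, $a\in[N]$, $k\in[L]$ and $p\in\I_k$. Its \textbf{type} is $(a,k)$. Given a coloring $\chi$ of $A$, the point $(d,z)$ \textbf{passes} the test if
\[
\chi\bigl(qd^a(z_k+p(d,z))\bigr)=\chi(qd^az_k).
\]

\begin{claim}\label{claim:moves}
For every $r\in\N$ and every finite set $T$ of tests there is a finite set $G$ of moves with the following property. For every $r$-coloring of $A$ and every point $(d,z)$, there is a $g\in G$ such that $g(d,z)$ passes every test in $T$.
\end{claim}

We first deduce the proposition. Extend $\chi$ arbitrarily to $A$, using the same colors, and apply Claim \ref{claim:moves} to all the tests $(1,a,k,p)$ with $p\in P_k$. It remains to choose a starting point $(d^0,z^0)$ for which every $g\in G$ gives values in the required sets.

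Put $(d,z)=g(d^0,z^0)$. Then $d=\lambda d^0$, and each of the quantities $z_k$ and $d^a(z_k+p(d,z))$ has the form
\begin{equation}\label{eq:shape}
c\,(d^0)^{b}\bigl(z_k^0+R(d^0,z^0)\bigr),\qquad c\in\Q_{>0},\ b\in\N_0,\ R\in\I_k.
\end{equation}
As $g$ ranges over $G$, only finitely many such polynomials in $(d^0,z^0)$ occur, and none has a constant term. Let $D$ be $M$ times a common denominator of their coefficients. Take
\[
\begin{aligned}
d^0&=D,& z_k^0&=DH_k&&\text{if }\mathbb S=\N,\\
d^0&=D\xi,& z_k^0&=DH_k(\xi+\xi^2+\dots+\xi^{H_k})&&\text{if }\mathbb S=\PP,
\end{aligned}
\]
where $H_1,\dots,H_L\in\N$. All the values \eqref{eq:shape} then lie in $M\Z$ or in $M\xi\Z[\xi]$, respectively. For $R\in\I_k$, the value $R(d^0,z^0)$ does not depend on $H_1,\dots,H_k$. So we may choose $H_L,H_{L-1},\dots,H_1$ in turn, each so large that $z_k^0$ dominates the relevant values $R(d^0,z^0)$, coefficient by coefficient when $\mathbb S=\PP$. Then all the values \eqref{eq:shape} lie in $M\mathbb S$, as does $d$. This proves the proposition, given the claim.

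\begin{proof}[Proof of Claim \ref{claim:moves}]
\emph{Step 1: tests of one type.} Suppose that all tests in $T$ have type $(a,k)$. Let $F$ and $P$ be the sets of coefficients $q$ and of polynomials $p$ that occur in them. For $p\in P$ and $\lambda\in\N$ define
\[
p_\lambda=\lambda^a\,p(\lambda t,X_{k+1},\dots,X_L)\in\I_k.
\]
The map $\lambda\mapsto p_\lambda$ is a polynomial in $\lambda$ with coefficients in $\I_k$ and no constant term. Apply Theorem \ref{thm:pvdw} to these maps, with $V=\I_k$ and $r^{|F|}$ colors, to obtain a finite set $W$. For $(R,\lambda)\in W$ let $g_{R,\lambda}$ be the move
\[
d\mapsto\lambda d,\qquad z_k\mapsto\lambda^{-a}\bigl(z_k+R(d,z)\bigr),\qquad z_j\mapsto z_j\quad(j\ne k),
\]
and let $G$ be the set of these moves.

Given $\chi$ and $(d,z)$, color $R\in\I_k$ by the tuple $\bigl(\chi(qd^a(z_k+R(d,z)))\bigr)_{q\in F}$. Choose $(R,\lambda)\in W$ such that $R$ and all the $R+p_\lambda$ have the same color. The point $(d',z')=g_{R,\lambda}(d,z)$ satisfies
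\[
d'^{\,a}z_k'=d^a\bigl(z_k+R(d,z)\bigr),
\qquad
d'^{\,a}\bigl(z_k'+p(d',z')\bigr)=d^a\bigl(z_k+(R+p_\lambda)(d,z)\bigr).
\]
Hence it passes every test in $T$.

\smallskip
\emph{Step 2: pulling a test back through a move.} Let $g$ be a move with data $\lambda,\mu_k,R_k$, and let $(q,a,k,p)$ be a test. Put
\[
\tilde q=q\lambda^a\mu_k,\qquad\tilde p=R_k+(p\circ g)/\mu_k\in\I_k.
\]
If $(d',z')=g(d,z)$, then
\[
qd'^{\,a}z_k'=\tilde q\,d^a\bigl(z_k+R_k(d,z)\bigr),
\qquad
qd'^{\,a}\bigl(z_k'+p(d',z')\bigr)=\tilde q\,d^a\bigl(z_k+\tilde p(d,z)\bigr).
\]
So $g(d,z)$ passes $(q,a,k,p)$ whenever $(d,z)$ passes both $(\tilde q,a,k,R_k)$ and $(\tilde q,a,k,\tilde p)$. We call these two tests the \textbf{pullbacks} of $(q,a,k,p)$ through $g$. They have the same type as the original test.

\smallskip
\emph{Step 3: induction on the number of types.} If $T$ contains more than one type, write $T=T_1\cup T_2$, where $T_1$ consists of all the tests of one type and $T_2$ consists of the rest. By induction there is a finite set $G_2$ of moves that works for $T_2$.

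Let $T_1'$ be the set of all pullbacks of tests in $T_1$ through moves in $G_2$. This is a finite set of tests of a single type, so Step 1 gives a finite set $G_1$ that works for $T_1'$. Put $G=\{g_2\circ g_1:g_1\in G_1,\ g_2\in G_2\}$.

Given a coloring and a point, first choose $g_1\in G_1$ so that $g_1(d,z)$ passes $T_1'$. Then choose $g_2\in G_2$ so that $g_2(g_1(d,z))$ passes $T_2$. By Step 2 this last point also passes $T_1$.
\end{proof}

This completes the proof of Proposition \ref{prop:canonical}.
\end{proof}

Proposition \ref{prop:canonical} says that adding terms of higher order in $d$ does not change the color. A weighting lets us give every step a higher order in $d$ than its base.

\begin{proposition}\label{prop:suff}
Suppose that $\U$ has a normalization $\rho$ and a weighting $\omega$, and let $h,M_0\in\N$. Every finite coloring $\chi$ of $\mathbb S$ contains a monochromatic copy of $\U[h]$ with all variables in $M_0\mathbb S$.
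\end{proposition}

\begin{proof}
Suppose that there are $r$ colors. Let $\mathcal A$ be the set of weights $\omega(u)$ of the bases. Let $\mathcal B$ consist of $\mathcal A$, the weights of the variables, and the vectors $\omega(s)-\omega(u)$ with $s$ a step of $u$. By (W1)--(W3), Lemma \ref{lem:deuber} applies and gives a number $N$. Put $L=lr^N$, and let $M$ be $M_0$ times a common denominator of the values of $\rho$.

For an increasing map $\iota:[l]\to[L]$ and a step $s=c\,y^e\prod_jx_j^{f_j}$, write $s^\iota=\prod_jX_{\iota(j)}^{f_j}$. If $(u,S)\in\U$ and $u$ contains $x_k$, then all the polynomials
\begin{equation}\label{eq:polys}
\sum_{s\in S}i_s\,s(\rho)\,t^{b_s}\,s^\iota\qquad(i_s\in\Z,\ |i_s|\le h,\ b_s\in[N])
\end{equation}
lie in $\I_{\iota(k)}$, because $\U$ is triangular. Put them into $P_{\iota(k)}$, for every $\iota$ and every $(u,S)$, and put $0$ into every $P_j$. Let $d,z_1,\dots,z_L$ be given by Proposition \ref{prop:canonical}.

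Each $j\in[L]$ defines an $r$-coloring $a\mapsto\chi(d^az_j)$ of $[N]$. Since $L=lr^N$, there is an increasing $\iota$ such that $\iota(1),\dots,\iota(l)$ all define the same coloring $\psi$. Apply Lemma \ref{lem:deuber} to $\psi$ to obtain $\gamma$, and write $\beta(b)=\langle\omega(b),\gamma\rangle$ for every monomial $b$. Set
\[
x_k=\rho(x_k)\,d^{\beta(x_k)}z_{\iota(k)},\qquad y_i=\rho(y_i)\,d^{\beta(y_i)}.
\]
The exponents lie in $[N]$ and $d\in M\mathbb S$, so these values lie in $M_0\mathbb S$.

Let $(u,S)\in\U$, where $u$ contains $x_k$. Since $u(\rho)=1$, the base $u$ takes the value $d^{\beta(u)}z_{\iota(k)}$. Therefore
\[
u+\sum_{s\in S}i_ss
=d^{\beta(u)}\Bigl(z_{\iota(k)}+\sum_{s\in S}i_s\,s(\rho)\,d^{\beta(s)-\beta(u)}s^\iota(z)\Bigr).
\]
Both $\beta(u)$ and $\beta(s)-\beta(u)$ lie in $[N]$, so the inner sum is the value of one of the polynomials \eqref{eq:polys}. Hence this element belongs to $\mathbb S$ and has color $\psi(\beta(u))$. By the choice of $\gamma$, that color is the same for all bases $u$.
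\end{proof}

We now show that local colorings detect every failure of condition (4).

\begin{proposition}\label{prop:nec}
If every local coloring of $\N$ contains a monochromatic copy of $\U^-$, then $\U$ has a normalization, and it has a weighting with values in $\Q^m$ for some $m\le l+n+2$.
\end{proposition}

\begin{proof}
\emph{The normalization.} List the bases as $u_1,\dots,u_J$, with coefficients $c_1,\dots,c_J$. For a variable $v$, let $e_v\in\Z^J$ record the exponent of $v$ in each base. Let $\Lambda\subseteq\Z^J$ be the subgroup generated by the $e_v$. It contains $(1,\dots,1)=e_{x_1}+\dots+e_{x_l}$.

Fix a prime $p$ and put $b_p=(v_p(c_j))_{j\le J}$. For each $Q\in\N$, the coloring by $v_p\bmod Q$ is local, and a monochromatic copy of the bases shows that $b_p\in\Lambda+Q\Z^J$. In the finitely generated abelian group $\Z^J/\Lambda$, only $0$ is divisible by every $Q$. So there are integers $k_{p,v}$ with
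\[
b_p+\sum_vk_{p,v}\,e_v=0.
\]
For all but finitely many $p$ we have $b_p=0$, and then we take $k_{p,v}=0$. Now $\rho(v)=\prod_pp^{k_{p,v}}$ is a normalization.

\smallskip
\emph{The weighting.} Fix an odd prime $p$ at which the coefficients of all bases and steps have valuation $0$. For a monomial $b$, let $f_b$ be the linear form on $\R^{l+n}$ whose coefficients are the exponents in $b$.

For each $K$, take a monochromatic copy of $\U^-$ for the local coloring $w\mapsto(\delta_p(w),\kappa_K(v_p(w)))$. Let $\beta_K\in\N_0^{l+n}$ list the valuations of its variables. Each base or step $b$ then has valuation $f_b(\beta_K)$. So the numbers $f_u(\beta_K)$, as $u$ ranges over the bases, have the same $\kappa_K$-color. By Lemma \ref{lem:digit},
\[
f_s(\beta_K)>f_u(\beta_K)\qquad\text{whenever $s$ is a step of $u$}.
\]

Apply Lemma \ref{lem:flag}. Here $\mathcal A$ is the set of forms $f_u$, and $\mathcal B$ also contains the coordinate forms and the forms $f_s-f_u$. For each variable $v$ put $\omega_0(v)=(f_v(w_1),\dots,f_v(w_m))$. Then $\omega_0(v)\ge0$ for every variable, each $\omega_0(u)$ is zero or has leading entry $1$, and (W3) holds.

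Define $\omega$ by appending two coordinates to $\omega_0$, namely $(1,0)$ for each linear variable and $(0,1)$ for each parameter. This gives (W1) and preserves (W3). Each base contains exactly one linear variable, to the first power, so a base with $\omega_0(u)=0$ acquires leading entry $1$. This gives (W2).
\end{proof}

Propositions \ref{prop:suff} and \ref{prop:nec} prove the equivalences in Theorem \ref{thm:main}. They also give the algorithm. The existence of a normalization amounts to a system of linear equations over $\Z$ for each of the finitely many primes that occur in the coefficients. For a weighting it suffices to take $m=l+n+2$. There are then finitely many choices for the positions of the leading entries, and each choice leaves a finite system of rational linear equations and inequalities.

It remains to prove the first two corollaries. In both, all coefficients equal $1$, so a normalization exists.

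\begin{proof}[Proof of Corollary \ref{cor:two}]
Suppose that the stated conditions hold. Let $a_0$ be the nonzero element of $J$, or $1$ if there is none. Then $\omega(x)=(0,1)$, $\omega(y)=(1/a_0,0)$ is a weighting.

Conversely, let $\omega$ be a weighting. For $(a,b)\in E$ we have $(b-a)\,\omega(y)>\omega(x)>0$, so $b>a$. As $E$ is nonempty, this also shows that the leading entry $\eta$ of $\omega(y)$ occurs no later than that of $\omega(x)$. Let $\zeta\ge0$ be the entry of $\omega(x)$ in the position of $\eta$. For nonzero $a\in J$, the leading entry of $\omega(xy^a)$ is $\zeta+a\eta$. This equals $1$ for at most one $a$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:converse}]
Consider the following condition:
\begin{quote}
$(*)$\quad There are positive vectors $\omega(y_i)$ such that $\omega(b)$ has leading entry $1$ for every $b\in\mathcal M$.
\end{quote}
If $(*)$ holds, then Lemma \ref{lem:deuber}, applied to the coloring $a\mapsto\chi(2^a)$, makes $\mathcal M$ monochromatic with every $y_i$ a positive power of $2$. Conversely, suppose that $\mathcal M$ is Ramsey with all variables greater than $1$. Color $w$ by $\kappa_K(\Omega(w))$, where $\Omega$ counts prime factors with multiplicity. Lemma \ref{lem:flag}, applied to the vectors $(\Omega(y_i))_i$, gives $(*)$.

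It remains to show that $(*)$ holds exactly when the composite pattern has a weighting. Given $(*)$, append a coordinate equal to $0$ to each $\omega(y_i)$ and put $\omega(x)=(0,\dots,0,1)$. This is a weighting.

Given a weighting, we have $\omega(b)>\omega(x)>0$ for each $b\in\mathcal M$. The leading entries of $\omega(b)$ and $\omega(x)$ cannot be in the same position, since $\omega(x)$ and $\omega(x)+\omega(b)$ both have leading entry $1$. So the leading entry of $\omega(b)$ comes earlier. It is then the leading entry of $\omega(xb)$, which is $1$.
\end{proof}

\section{Open problems}\label{sec:open}

Our necessary condition uses three terms of each progression, and it fails with two. The pattern $\{xy,xy+y\}$ has no weighting, yet it is Ramsey by the theorem on sums and quotients in \cite{DLMRV}. Deleting $x+2y$ from the first pattern in Proposition \ref{prop:counter} gives a case that we were unable to decide.

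\begin{question}
Is $\{x,x+y,xy,xy^2\}$ Ramsey? Is $\{x,y,x+y,xy,xy^2,\dots,xy^k\}$ Ramsey for every $k$?
\end{question}

By the proof of Proposition \ref{prop:counter}, a positive answer would have to produce solutions with $v_3(y)\le v_3(x)$. Proposition \ref{prop:canonical} only handles steps of higher order than their bases.

Some restriction on the bases is also needed. The pattern $\{x^2+iy:0\le i\le3\}$ is monochromatic in every local coloring, but it is not Ramsey, because four distinct squares are never in arithmetic progression. Products of linear variables are the natural next case.

\begin{question}
Is there a criterion like Theorem \ref{thm:main} when a base may be a product of several linear variables?
\end{question}

Such a criterion would have to include Hindman's conjecture. Theorem \ref{thm:main} shows that a triangular system is Ramsey over $\N$ exactly when it is Ramsey over $\PP$. For Hindman's pattern the version over $\PP$ was raised by Alweiss \cite{AlweissP,AlweissQ}, and we were unable to settle it.

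\begin{question}[Alweiss]
Is $\{x,y,x+y,xy\}$ Ramsey over $\PP$?
\end{question}

\end{document}
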